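\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zp}{\Z_{(p)}}
\newcommand{\uu}{[u^{\pm1}]}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\hp}{HP^*_{S^1}}
\newcommand{\hpl}{HP^*_{S^1,\mathrm{loc}}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Periodic Symplectic Cohomology over the Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

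\begin{abstract}
Zhao proved that the localized periodic symplectic cohomology $\hpl(M)$ of a Liouville domain is given rationally by the cohomology of $M$. We determine it over $\Z$ when the complex vector bundle $TM$ is trivial. At a prime $p$, the periodic Floer complex of slope $\tau$ is homotopy equivalent to the one of slope $\tau/p$, with $u$ replaced by $pu$ in the differential. This yields an integral localization theorem, and shows that the denominators in the rational theorem divide a fixed power of a factorial.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a Liouville domain with $c_1(M)=0$. For each slope $\tau>0$ that is not the period of a closed Reeb orbit on $\partial M$ there is a Floer cochain complex $CF^*(\tau)$. Rotation of loops makes it an $S^1$-complex \cite{Sbiased,BO}: the Floer differential $\delta_0$ and the BV operator $\delta_1$ are the leading terms of a differential
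\[
\delta^{S^1}=\delta_0+u\delta_1+u^2\delta_2+\cdots
\]
on $CF^*(\tau)\uu$, whose cohomology we call $\hp(\tau)$. Following a proposal of Seidel \cite{Sbiased}, modelled on work of Jones and Petrack \cite{JP}, Zhao \cite{Z} studied the direct limit $\hpl(M)=\varinjlim\hp(\tau)$. Her localization theorem says that the map
\[
\iota_*\colon H^*(M)\uu\longrightarrow\hpl(M)
\]
given by the constant loops is a rational isomorphism. She proved it, in a completed form, for all Liouville domains. The graded case was found independently by Albers, Cieliebak and Frauenfelder \cite{ACF}.

Over $\Z$ the theorem fails. For the disc $\iota_*$ is the inclusion of $\Z\uu$ in $\Q\uu$, and for the annulus its cokernel has torsion of every order. Later work went beyond rational coefficients in two ways. C\^ot\'e and Kartal \cite{CK} proved a localization theorem for a spectral lift of the Floer complex, with complex oriented coefficients; see \cite{LZ} for a sheaf-theoretic counterpart. With Morava $K$-theories they recover the integral homology of $M$, but with ordinary coefficients their invariant retains only rational homology. Secondly, Seidel \cite{Spants} for $p=2$ and Shelukhin and Zhao \cite{ShZ} for odd $p$ identified the $\Z/p$-Tate Floer cohomology of a $p$-th iterate with ordinary Floer cohomology mod $p$. Combined with a Gysin comparison between $S^1$ and $\Z/p$, proposed in \cite[Example 2.18, Remark 2.19]{Spants} and proved by Sen (see the account in \cite[Section 1.1]{LZ}), this describes the periodic theory over $\F_p$. It does not reach $\Z/p^2$. The higher torsion has geometric content, as shown by Deutsch's embedding obstructions over $\Z/243$ \cite{D}.

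We compute the integral group. Let $SC^*(M)$ be the telescope of the complexes $CF^*(\tau)$, an $S^1$-complex whose cohomology is $SH^*(M)$, and let $\iota\colon C^*(M)\to SC^*(M)$ be the inclusion of the Morse complex. For a prime $p$ put
\[
\delta^{[p]}=\delta_0+pu\,\delta_1+p^2u^2\,\delta_2+\cdots.
\]
For $A=\Z/p^e$ or $A=\Z/p^\infty$, let $SH^*_{[p]}(M;A)$ be the cohomology of $SC^*(M)\otimes A\uu$ with respect to $\delta^{[p]}$. Unlike $\hpl(M)$, this group depends only on the quasi-isomorphism type of the $S^1$-complex $SC^*(M)$, and not on its filtration by slope.

\begin{thm}\label{thm:main}
Let $M$ be a Liouville domain whose tangent bundle is trivial as a complex vector bundle. For every prime $p$ and every $e\geq1$,
\[
\hpl(M;\Z/p^e)\cong SH^*_{[p]}(M;\Z/p^e).
\]
The integral group $\hpl(M)$ is the cohomology of the homotopy fibre of the map
\[
C^*(M;\Q)\uu\longrightarrow\bigoplus_p\big(SC^*(M)\otimes\Z/p^\infty\uu,\ \delta^{[p]}\big)
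\]
given by $\iota$ and reduction of coefficients. In particular there is a long exact sequence
\[
\hpl(M)\to H^*(M;\Q)\uu\to\bigoplus_pSH^*_{[p]}(M;\Z/p^\infty)\to HP^{*+1}_{S^1,\mathrm{loc}}(M).
\]
\end{thm}

The third term is torsion, so tensoring with $\Q$ gives back Zhao's theorem for these domains. The case $e=1$ is the mod $p$ statement recalled above, and we claim no novelty for it. Theorem \ref{thm:main} is deduced from a statement at finite slope.

\begin{thm}\label{thm:slope}
Let $M$ be as in Theorem \ref{thm:main} and let $p$ be a prime. For every slope $\tau$ there is a $u$-linear homotopy equivalence
\[
\Psi_\tau\colon\big(CF^*(\tau)\otimes\Zp\uu,\ \delta^{S^1}\big)\longrightarrow\big(CF^*(\tau/p)\otimes\Zp\uu,\ \delta^{[p]}\big).
\]
Up to homotopy these commute with the continuation maps and with the maps from $C^*(M)$, in which $u$ is likewise replaced by $pu$ on the right.
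\end{thm}

For example, the Bockstein of $\hpl(M;\F_p)$ corresponds to $\beta+u\delta_1$ on $SH^*(M;\F_p)\uu$, where $\beta$ is the ordinary Bockstein. Iterating Theorem \ref{thm:slope} makes the rational theorem effective. Let $T_0$ be the least period of a closed Reeb orbit.

\begin{thm}\label{thm:factorial}
For $M$ as in Theorem \ref{thm:main} there is an integer $N$ such that, for every slope $\tau$, the kernel and cokernel of $H^*(M)\uu\to\hp(\tau)$ are annihilated by $(\lfloor\tau/T_0\rfloor!)^N$.
\end{thm}

The spectral sequence of \cite{Z} gives an annihilator with one factor for each closed Reeb orbit of period less than $\tau$, and there may be exponentially many of these. The disc shows that the factorial cannot be improved.

\begin{rmk}
The hypothesis on $TM$ is a restriction compared with \cite{Z}, and we prove nothing about other Liouville domains. It holds as soon as $TM$ is stably trivial, because $M$ has homotopy dimension less than $\dim M$. Examples are star-shaped domains, smooth affine complete intersections, cotangent bundles of stably parallelizable manifolds, and all four-dimensional Liouville domains with $c_1=0$.
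\end{rmk}

\begin{rmk}
The closest earlier result is Rezchikov's construction \cite{R} of a cyclotomic structure on spectral symplectic cohomology, under a polarization hypothesis weaker than ours. It leads one to expect Theorem \ref{thm:slope} modulo $p^e$. It treats finite cyclic groups by virtual methods, and as far as we know it has not been compared with the operators $\delta_j$. The use of a normal trivialization for localization in Floer theory is due to Seidel and Smith \cite{SS}. Hendricks \cite{Hen} applied it to iterates, and Bao, Lawson and Mak \cite{BLM} extended it to $\Z/p$. Those theorems have coefficients in $\F_p$.
\end{rmk}

The paper is organized as follows. Section \ref{sec:alg} collects the algebra of the substitution $u\mapsto pu$. In Section \ref{sec:floer} we regard loops in $\widehat M$ as twisted loops in $\widehat M^p$, and show that the solutions lying in the diagonal produce $\delta^{[p]}$. In Section \ref{sec:convenient} we choose a Hamiltonian on $\widehat M^p$ that is a product near the diagonal and whose orbits on the diagonal have very small action. Floer trajectories between these orbits then lack the energy to leave the diagonal. Section \ref{sec:local} shows that the remaining orbits contribute nothing at $p$, and proves the three theorems. Section \ref{sec:comp} compares them with the known computations for the disc and the annulus.

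\subsection*{Standing Notations}
\ \\
$\bullet$ (Grading) A trivialization of $TM$ is fixed, complexes are $\Z$-graded, and $|u|=2$. We use the graded form of the periodic theory \cite[Section 4]{Z}. The completed groups of \cite{Z} are obtained from it by the flat base change $\Z\uu\to\Z((u))$.\\
$\bullet$ (Slopes) A slope is a positive number that is not the period of a closed Reeb orbit, multiple covers included. If $\tau$ is a slope then so is $\tau/p$. The Reeb flow may be degenerate, and $T_0=\infty$ if it has no closed orbit.\\
$\bullet$ (Coefficients) $\Zp$ is the localization of $\Z$ at $p$, and $\Z/p^\infty=\Q/\Zp$.

\section{Rescaled $S^1$-Complexes}\label{sec:alg}

An $S^1$-complex is a graded free abelian group $C$ with operators $\delta_j$ of degree $1-2j$ such that $\sum u^j\delta_j$ squares to zero. Morphisms $\kappa=\sum u^j\kappa_j$ and homotopies are defined as in \cite[Section 2]{Z}, and $\kappa$ is a quasi-isomorphism if $\kappa_0$ is one. We call $C$ \emph{finite} if it has finite rank. If $C$ is finite, or a telescope of finite complexes, each element is killed by almost all $\delta_j$, and we put
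\[
\T C=\big(C\uu,\ \textstyle\sum u^j\delta_j\big).
\]

\begin{definition}
The \emph{rescaled complex} $C^{[p]}$ is the group $C$ with the operators $p^j\delta_j$.
\end{definition}

Morphisms and homotopies are rescaled in the same way, and rescaling commutes with cones and telescopes. For $A=\Z/p^e$ or $\Z/p^\infty$, the complex $\T C^{[p]}\otimes A$ makes sense for every $S^1$-complex $C$.

\begin{lem}\label{lem:inv}
For such $A$, a quasi-isomorphism of $S^1$-complexes $C\to C'$ induces a quasi-isomorphism $\T C^{[p]}\otimes A\to\T C'^{[p]}\otimes A$.
\end{lem}

\begin{proof}
For $A=\Z/p^e$, filter by powers of $p$. The filtration is finite, and its graded pieces are copies of $(C\otimes\F_p\uu,\delta_0)$. For $A=\Z/p^\infty$, take the union over $e$.
\end{proof}

\begin{lem}\label{lem:acyclic}
Let $C$ be finite, and suppose that the differential induced by $\delta_1$ on $H^*(C\otimes\F_p,\delta_0)$ is acyclic. Then $\T C\otimes\Zp$ is contractible over $\Zp\uu$.
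\end{lem}

\begin{proof}
The filtration by powers of $u$ is finite in each degree, and by hypothesis its spectral sequence for $\T C\otimes\F_p$ vanishes from the second page on. The groups $H^k(\T C)$ are finitely generated, so they vanish after tensoring with $\Zp$ by Nakayama's lemma. An acyclic complex of free $\Zp$-modules splits, and the splitting can be chosen two-periodic.
\end{proof}

\begin{lem}\label{lem:ann}
Let $C$ be finite, with degrees in an interval of length $d$. If $p^e$ annihilates $H^*(\T C)\otimes\Zp$, then $p^{e+\lfloor d/2\rfloor+1}$ annihilates $H^*(\T C^{[p]})\otimes\Zp$.
\end{lem}

\begin{proof}
Fix $k$. The powers $u^j$ occurring in total degrees $k-1,k,k+1$ satisfy $j_0\leq j\leq j_1$ with $j_1-j_0\leq d/2+1$. In these degrees, $xu^j\mapsto p^{j_1-j}xu^j$ is a chain map $\T C^{[p]}\to\T C$, and $xu^j\mapsto p^{j-j_0}xu^j$ is a chain map in the other direction. So multiplication by $p^{j_1-j_0}$ on $H^k(\T C^{[p]})$ factors through $H^k(\T C)$.
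\end{proof}

\section{Equivariant Floer Complexes}\label{sec:floer}

\subsection{The equivariant differential}\label{subsec:borel}
We recall the construction of \cite{BO} and \cite[Section 4]{Z}. Let $\theta$ be the Liouville form on $\widehat M$ and $\omega=d\theta$. Let $R\colon\widehat M\to[0,\infty)$ be the radial coordinate, extended by zero over the skeleton. Fix a compatible almost complex structure $J$, of contact type on $\{R\geq\frac12\}$, and make the trivialization $T\widehat M\cong\widehat M\times\C^n$ unitary. The action of a loop is $\A(y)=-\int y^*\theta+\int H_t(y)\,dt$.

The circle $S^1=\R/\Z$ acts on loops by $(\vartheta\cdot y)(t)=y(t-\vartheta)$, and on the unit sphere $S^\infty\subset\C^\infty$ by scalars. The Borel construction uses the gradient lines
\[
z(s)=\frac{(e^{-ks}z_k)_{k\geq0}}{\|(e^{-ks}z_k)_{k\geq0}\|}.
\]
Such a line has \emph{level} $j$ if $z_0>0$, $z_j\neq0$ and $z_k=0$ for $k>j$. It then runs from $\vartheta\cdot\mathbf e_j$ to $\mathbf e_0$, where the $\mathbf e_k$ are the basis vectors and $2\pi\vartheta=\arg z_j$. For $j\geq1$, the coordinates $z_k/z_0$ identify the space $\mathscr F_j$ of lines of level $j$ with $\C^{j-1}\times\C^*$.

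A \emph{datum} of slope $\tau$ is a family $(H^z_t,J^z_t)$ of Hamiltonians and compatible almost complex structures, for $z\in S^\infty$ and $t\in S^1$, equal to $(\tau R,J)$ outside a compact set. It must be invariant under $(t,z)\mapsto(t+\vartheta,\vartheta\cdot z)$ and under the shift $z\mapsto(0,z)$, and $H^{\mathbf e_0}$ must have nondegenerate $1$-periodic orbits. These orbits generate $CF^*(\tau)$. The coefficient of $y_-$ in $\delta_jy_+$ counts, modulo translation, pairs of $z\in\mathscr F_j$ and $w\colon\R\times S^1\to\widehat M$ with
\begin{equation}\label{eqn:floer}
\begin{gathered}
\partial_sw+J^{z(s)}_t\big(\partial_tw-X_{H^{z(s)}_t}\big)=0,\\
w(-\infty)=\vartheta\cdot y_-,\qquad w(+\infty)=y_+.
\end{gathered}
\end{equation}
The virtual dimension of this moduli space is $|y_-|-|y_+|+2j-1$. A datum is \emph{regular} if all moduli spaces of virtual dimension at most one are cut out transversally. Letting the datum depend on $s$, with nonincreasing slope, gives continuation morphisms. They are unique and compose up to homotopy, so $CF^*(\tau)$ is well defined up to canonical homotopy equivalence. In all cases
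\begin{equation}\label{eqn:energy}
E(w):=\int|\partial_sw|^2=\A(y_-)-\A(y_+)+\int(\partial_sH)(w),
\end{equation}
where $\partial_sH$ includes the dependence through $z(s)$. A $C^2$-small Morse function, taken independent of $t$ and $z$, gives the Morse complex $C^*(M)$ with $\delta_j=0$ for $j\geq1$. The map $\iota$ is continuation from this complex.

As in \cite{Hut}, we do not ask the data to be locally constant near the critical circles, and continuation data need only converge exponentially in $s$. This does not change the homotopy type. It allows us to perturb the equation at any point $(s,t)$, except in the translation invariant case $j=0$. In that case trivial cylinders are regular, and for other solutions one can perturb on an open dense set of points \cite{FHS}. Hence \emph{generic perturbations supported in an open subset of the target make every solution that meets this subset regular.}

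Degrees and signs can be described as follows. In the trivialization, the Hessian of $\A$ at an orbit $y$ is an operator $A_y$ on loops in $\C^n$. Let $A_0$ be the Hessian at the minimum of a small multiple of $|x|^2$ on $\C^n$. Then $|y|$ and the orientation line $o_y$ are the index and the orientation line of a Cauchy--Riemann operator on the cylinder with asymptotics $A_y$ at $-\infty$ and $A_0$ at $+\infty$. Since $A_0$ is complex linear and rotation invariant, this agrees with the definition by capping operators, and rotation identifies $o_{\vartheta\cdot y}$ with $o_y$. The spaces $\mathscr F_j$ carry their complex orientations.

\subsection{Twisted loops}
Fix a prime $p$. Let $W=\widehat M^p$, with the automorphism
\[
\sigma(x_0,\dots,x_{p-1})=(x_1,\dots,x_{p-1},x_0),
\]
whose fixed set is the diagonal $\Delta\cong(\widehat M,p\omega)$. A loop $y\colon S^1\to W$ is \emph{twisted} if $y(t+\frac1p)=\sigma y(t)$. The twisted loops are exactly those of the form
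\begin{equation}\label{eqn:fold}
y(t)=\big(x(t),\,x(t+\tfrac1p),\dots,x(t+\tfrac{p-1}p)\big)
\end{equation}
for a loop $x$ in $\widehat M$, and this bijection is $S^1$-equivariant.

A \emph{twisted datum} of slope $\tau$ is a family $(\sH^z_t,\sJ^z_t)$ on $W$ with the invariance properties above, which is also invariant under $(t,y)\mapsto(t+\frac1p,\sigma y)$ and has nondegenerate twisted orbits. At infinity we require the following for some $R_1$ and every $k$. On $\{R(x_k)\geq R_1\}$, the datum is the product of $(\tau R,J)$ on the $k$-th factor with a datum on the other factors. The maximum principle then applies to each function $R(x_k)$.

Counting twisted solutions of \eqref{eqn:floer} defines an $S^1$-complex and continuation morphisms as before. This is the Borel construction for the fixed point Floer cohomology of $\sigma$. Degrees and orientation lines are defined by the same recipe, with all operators acting on twisted sections of $(\C^n)^p$. Actions and energies are integrated over the whole circle.

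\begin{lem}\label{lem:fold}
The $S^1$-complex of a regular twisted datum of slope $\tau$ is canonically homotopy equivalent to $CF^*(\tau)$, compatibly with continuation.
\end{lem}

\begin{proof}
A datum on $\widehat M$ gives the \emph{split} twisted datum with Hamiltonian $\sum_kH^z_{t+k/p}(x_k)$ and the corresponding product almost complex structure. For it, \eqref{eqn:fold} identifies the orbits, the solutions, their linearized operators and the reference operators $A_0$. So the two complexes are equal, and the same holds for continuation maps. Any other twisted datum of slope $\tau$ is compared with a split one by continuation.
\end{proof}

\subsection{Loops in the diagonal}
The twisted loops in $\Delta$ are the $\frac1p$-periodic loops in $\widehat M$. Consider the map
\[
\varphi\colon S^\infty\to S^\infty,\qquad\varphi(z)=(z_k^p)_k/\|(z_k^p)_k\|.
\]
It commutes with the shift and satisfies $\varphi(\vartheta\cdot z)=p\vartheta\cdot\varphi(z)$. The \emph{pull-back} of a datum $(K,I)$ of slope $\tau/p$ is the $\frac1p$-periodic family of slope $\tau$ given by
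\begin{equation}\label{eqn:pull}
H^z_t=p\,K^{\varphi(z)}_{pt},\qquad J^z_t=I^{\varphi(z)}_{pt}.
\end{equation}
For continuation data one also replaces $s$ by $ps$. Call $(K,I)$ \emph{generic} if it is regular, and stays regular when $z$ is restricted to any subspace of $\mathscr F_j$ on which some of $z_1,\dots,z_{j-1}$ vanish. This is achieved by the usual induction on $j$.

\begin{lem}\label{lem:pull}
If $(K,I)$ is generic, the $\frac1p$-periodic solutions for its pull-back are regular in virtual dimension at most one, and they define the $S^1$-complex $CF^*(K)^{[p]}$. Likewise, the pull-back of a generic continuation datum with morphism $\kappa$ defines $\kappa^{[p]}$.
\end{lem}

\begin{proof}
If $z$ is a gradient line of level $j$, then so is $\bar z(s)=\varphi(z(s/p))$. Write a $\frac1p$-periodic map as $w(s,t)=\bar w(ps,pt)$. Then $(z,w)$ solves \eqref{eqn:floer} for the pull-back if and only if $(\bar z,\bar w)$ solves it for $(K,I)$. So the new moduli space is the base change of the old one along the map $\mathscr F_j\to\mathscr F_j$ that raises each coordinate to the $p$-th power. Away from the coordinate hyperplanes this map is an orientation preserving covering of degree $p^j$. The hyperplanes have real codimension two, so by genericity they carry no solution of virtual dimension at most one. Hence each rigid solution of level $j$ has $p^j$ regular lifts, all with its sign.
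\end{proof}

\section{A Convenient Complex}\label{sec:convenient}

\subsection{Thin Hamiltonians}
Let $V=\{v\in(\C^n)^p:\sum v_k=0\}$, on which $\sigma-1$ is invertible. The trivialization of $T\widehat M$ identifies the normal bundle of $\Delta$ equivariantly with $\widehat M\times V$. By the equivariant symplectic neighbourhood theorem, for some $\rho>0$ there is an equivariant symplectic embedding
\[
\{R\leq5\}\times\{v\in V:|v|\leq5\rho\}\hookrightarrow W
\]
that extends the diagonal and induces this identification. We write $(x,v)$ for these coordinates, and put
\[
\varrho=\max(R(x),|v|/\rho),\qquad\Omega_r=\{\varrho\leq r\}.
\]
Fix a $\sigma$-invariant function $\chi\colon W\to[0,1]$, equal to $1$ near $\Omega_4$ and supported in the interior of $\Omega_5$. Fix also a $\sigma$-invariant compatible almost complex structure $\sJ$, equal to $J\oplus i$ on $\Omega_4$, and to $J^{\oplus p}$ outside $\Omega_5$ and along $\Delta$. For a function $H$ on $\widehat M$ define
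\[
H^\sharp=\chi\cdot pH(x)+(1-\chi)\sum_kH(x_k).
\]
Thus $H^\sharp|_\Delta=pH$, and $H\geq0$ implies $H^\sharp\geq0$.

We consider autonomous Hamiltonians
\begin{equation}\label{eqn:form}
\sH=H^\sharp+f,
\end{equation}
where $H=\tau R$ on $\{R\geq\frac12\}$, and $f$ is $\sigma$-invariant with compact support in $W\setminus(\Delta\cup\Omega_4)$. The flow of $\sH$ preserves $\Delta$ and $\Omega_4$, and on $\Omega_4$ it leaves $v$ constant. A twisted orbit meeting $\Omega_4$ therefore has $v=\sigma v$, so $v=0$. Since $\tau$ is a slope, the twisted orbits fall into two compact sets. The \emph{fixed} orbits lie in $\Delta\cap\{R<\frac12\}$. The \emph{free} orbits lie in $W\setminus(\Delta\cup\Omega_4)$, and none of them is $\frac1p$-periodic.

\begin{definition}
A Hamiltonian \eqref{eqn:form} is \emph{$\eta$-thin} if
\begin{enumerate}
\item $|\sH-\tau R^\sharp|\leq\eta$ on $W$;
\item the fixed orbits have action in $[-\eta,\eta]$;
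\item the free orbits form at most countably many $S^1$-orbits.
\end{enumerate}
\end{definition}

\begin{lem}\label{lem:thin}
There are $\eta$-thin Hamiltonians of slope $\tau$ for every $\eta>0$.
\end{lem}

\begin{proof}
Let $\Phi^T$ be the Liouville flow. Replacing $H$ by $e^{-T}H\circ\Phi^T$ multiplies $\sup|H-\tau R|$, and the actions of all orbits of $H$, by $e^{-T}$. For large $T$, conditions (1) and (2) hold for $H^\sharp$ with strict inequalities.

Let $O$ be an invariant open set containing the free orbits of $H^\sharp$, with compact closure in $W\setminus(\Delta\cup\Omega_4)$. For small $f$ supported in $\overline O$, all free orbits stay in $O$. Each projects to a cover of an embedded orbit in the manifold $O/\sigma$, of period $1/(pl)$ for some integer $l\geq1$. Fix $l$. On the space of embedded loops $\gamma$ of this period, the differential of the action is a Fredholm section of index one of the bundle of covectors annihilating $\dot\gamma$. Along an embedded loop, $df$ can be any one-form with zero integral. Hence the section is transverse to zero when $f$ is allowed to vary. By the Sard--Smale theorem, for generic $f$ its zero set is a one-manifold for every $l$. This gives (3).
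\end{proof}

\subsection{Confinement to the diagonal}
The next estimate does not depend on the Hamiltonian near the skeleton, or on the data outside $\Omega_4$. The first step of its proof is a crossing energy argument of the kind used by Usher \cite{U} and Hein \cite{Hein}.

Fix a nonincreasing function $\lambda(s)$, equal to $1$ for $s\leq0$ and to $0$ for $s\geq1$. For slopes $\tau_+\leq\tau_-$ put $\tau(s)=\lambda(s)\tau_-+(1-\lambda(s))\tau_+$.

\begin{lem}\label{lem:confine}
There is $\hbar=\hbar(\tau_+,\tau_-)>0$ with the following property. Consider a Floer equation on $W$ whose data on $\Omega_4$ have the form $(pH_{s,t}(x),J_{s,t}\oplus i)$, with $(H_{s,t},J_{s,t})=(\tau(s)R,J)$ on $\{R\geq1\}$. Let $w$ be a twisted solution that converges to orbits at both ends, one of them in $\Omega_1$. If $E(w)<\hbar$, then $w$ takes values in $\Delta\cap\Omega_3$.

Moreover, one can take $\hbar(\tau,\tau)\geq c\tau$ for a constant $c>0$ and all small $\tau$.
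\end{lem}

\begin{proof}
Write $E=E(w)$. Let $\psi=\max(1,\varrho)$ on $\Omega_4$ and $\psi=4$ elsewhere. On $\Omega_4$ the metric is a product, and it is fixed where $R\geq1$. The Hamiltonian vector field $X$ annihilates $|v|$ there, and it annihilates $R$ where $R\geq1$. Since $|\partial_tw-X|=|\partial_sw|$, there is a constant $L$, independent of the data, such that almost everywhere
\[
|\partial_s\psi(w)|\leq L|\partial_sw|,\qquad|\partial_t\psi(w)|\leq L|\partial_sw|.
\]
Put $q(s)=\|\partial_sw(s,\cdot)\|_{L^2}$ and $\mu(s)=\int\psi(w(s,t))\,dt$. Then
\begin{equation}\label{eqn:osc}
\int q^2\,ds=E,\qquad|\mu'|\leq Lq,\qquad|\psi(w(s,t))-\mu(s)|\leq Lq(s).
\end{equation}

\emph{Step 1: $\mu<2$ everywhere.} We claim that there is $\gamma>0$ with $q(s)\geq\gamma$ whenever $s\notin[0,1]$ and $\mu(s)\in[\frac32,2]$. If $q(s)\leq1/(4L)$, the loop $w(s,\cdot)=(x,v)$ lies in $\{\frac54\leq\varrho\leq\frac94\}$. We have $|(\sigma-1)v(t)|\leq\|\dot v\|_{L^1}\leq q(s)$, so $|v|<\rho$ if $q(s)$ is small. Then $x$ is a loop in $\{\frac54\leq R\leq\frac94\}$ with $\|\dot x-\tau_\pm X_R\|_{L^2}\leq q(s)$. As $\tau_\pm X_R$ has no $1$-periodic orbit there, the Arzel\`a--Ascoli theorem proves the claim.

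At one end $\mu$ tends to $1$. If $\mu$ reached $2$, it would cross $[\frac32,2]$ over some interval. Treating the part of that interval inside $[0,1]$ by the Cauchy--Schwarz inequality, we would get
\[
\tfrac12\leq L\big(\sqrt E+E/\gamma\big).
\]
This is false for small $E$. In particular both limits of $w$ lie in $\Omega_4$, so $v\to0$ at both ends.

\emph{Step 2: $w$ avoids $\Xi=\{R=3,\ |v|\leq3\rho\}$.} By Step 1 and \eqref{eqn:osc}, the set $S$ of those $s$ for which $w(s,\cdot)$ meets $\{\psi>\frac52\}$ has measure at most $4L^2E$. Near $\Xi$ the equation is the one for $(\tau(s)R,J\oplus i)$. So the graph of $w$ is holomorphic there for a fixed almost Hermitian structure on $\R\times S^1\times W$, and its area form is $(1+|\partial_sw|^2)\,ds\,dt$. This structure is independent of $s$ outside $[0,1]$. By the monotonicity lemma \cite[Proposition 4.3.1]{Sik}, there are $r,c_1>0$ such that a holomorphic curve through a point over $\Xi$, proper in the ball of radius $r$ about that point, has area at least $c_1$ in the ball. For small $r$, the part of the graph in such a ball lies over $S\times S^1$, and so has area at most $(4L^2+1)E$. For small $E$ the graph therefore contains no point over $\Xi$.

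\emph{Step 3: $v\equiv0$.} Let $D$ be the component of $w^{-1}(\{\varrho<3\})$ containing one of the ends. The function $v$ is holomorphic on $D$, and $|v|=3\rho$ on $\partial D$ by Step 2. If $\partial D\neq\emptyset$, then $v$ is not constant and $|v|=2\rho$ at some point of $D$. Over the ball of radius $\rho/2$ about this value the map $v|_D$ is proper, so it has area at least $\pi\rho^2/4$. This is impossible when $E<\pi\rho^2/4$. Hence $D$ is the whole cylinder, and $v$ vanishes by the maximum principle.

For the last assertion, note that all constants except $\gamma$ are uniform for $\tau_+=\tau_-=\tau\leq1$. If $q(s)\leq\tau$ in Step 1, the loop $x$ has length $O(\tau)$. For small $\tau$ it lies in one of finitely many flow boxes, on which there is a function $b$ with $db(X_R)=1$ and bounded gradient. Then $0=\int db(\dot x)\geq\tau-\mathrm{const}\cdot q(s)$. So $\gamma$, and with it $\hbar$, can be taken proportional to $\tau$.
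\end{proof}

We write $\hbar(\tau)=\hbar(\tau,\tau)$, and arrange that $\hbar(\tau_+,\tau_-)\leq\hbar(\tau_\pm)$.

\subsection{The action filtration}
Let $\sH$ be $\eta$-thin of slope $\tau$, with $\eta<\hbar(\tau)/8$. A \emph{perturbation} of $\sH$ is a regular twisted datum with two properties. It equals $(\sH,\sJ)$ outside a fixed large compact set. On $\Omega_4$ it equals $(pH^z_t(x),J^z_t\oplus i)$, where $(H^z_t,J^z_t)$ is the pull-back \eqref{eqn:pull} of a generic datum $(K,I)$ that equals $(\tau R/p,J)$ on $\{R\geq1\}$.

There are perturbations arbitrarily close to $(\sH,\sJ)$. Indeed, choose $(K,I)$ close to $(H/p,J)$, extend its pull-back by a cut-off, and then perturb generically outside $\Omega_4$. The last step makes regular every solution that is not contained in $\Omega_4$. For a solution contained in $\Omega_4$, the function $v$ is holomorphic and tends to zero, so the solution lies in $\Delta$. Its linearized operator is the sum of the one in $\Delta$ and the operator $\bar\partial$ on twisted $V$-valued functions. The latter is invertible because $\sigma-1$ is, so Lemma \ref{lem:pull} gives regularity. It is also complex linear, so it contributes nothing to degrees or signs. The same discussion applies to continuation data.

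The orbits of all small perturbations have degrees bounded in terms of $\sH$. So only levels $j\leq\ell$ occur in moduli spaces of dimension at most one, with $\ell$ independent of the perturbation, and the same is true for continuation between perturbations of two given Hamiltonians. Smallness is measured in $C^\infty$ over $S^{2\ell+1}$. We write $o(1)$ for a quantity that tends to zero with the size of the perturbation. Gradient lines in $S^{2\ell+1}$ have bounded length, so a perturbation changes the last term of \eqref{eqn:energy} by $o(1)$.

Let $C$ be the $S^1$-complex of a small perturbation. Its generators are close to fixed or to free orbits of $\sH$, and we name them accordingly. The actions of the free orbits of $\sH$ form a countable compact set. Choose $a\in(\eta,\hbar(\tau)-\eta)$ with $-a$ outside this set, and let $F_a\subset C$ be spanned by the generators of action greater than $-a$. It contains all fixed generators.

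\begin{lem}\label{lem:proj}
For small perturbations $F_a$ is a subcomplex, and the projection onto the fixed generators is a morphism of $S^1$-complexes
\[
\pr\colon F_a\longrightarrow CF^*(K)^{[p]}.
\]
\end{lem}

\begin{proof}
By \eqref{eqn:energy}, the operators $\delta_j$ lower the action by at most $o(1)$, and the actions of the generators stay a definite distance from $-a$. So $F_a$ is a subcomplex. A solution with input $y_+\in F_a$ and fixed output $y_-$ has energy at most $\eta+a+o(1)<\hbar(\tau)$. By Lemma \ref{lem:confine} it lies in $\Delta\cap\Omega_3$. Hence $y_+$ is fixed as well, and Lemma \ref{lem:pull} computes the count.
\end{proof}

\section{The Integral Localization Theorem}\label{sec:local}

We keep the notation of the last subsection. The following proposition discards the free orbits.

\begin{prop}\label{prop:free}
For small perturbations, $\T(C/F_a)\otimes\Zp$ and $\T(\ker\pr)\otimes\Zp$ are contractible.
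\end{prop}

It takes the place of the local computation of $\delta_0$ and $\delta_1$ in \cite[Section 6]{Z}. The proof uses a circle-valued function near the free orbits.

\begin{lem}\label{lem:phase}
The set $\mathscr P$ of free orbits of $\sH$ has an invariant $C^0$-neighbourhood $\mathscr U$ in the space of twisted loops with a continuous map $g\colon\mathscr U\to S^1$ such that
\[
g(\vartheta\cdot y)=g(y)+k\vartheta
\]
for an integer $k$ prime to $p$.
\end{lem}

\begin{proof}
A loop $y\in\mathscr P$ is not $\frac1p$-periodic. So for some function $b$ on $W$, the function $b\circ y$ has a nonzero Fourier coefficient whose index is prime to $p$. The argument of this coefficient is a map of the required kind on an invariant neighbourhood of $y$. The metrizable space $\mathscr P/S^1$ is compact and countable, hence zero-dimensional. Therefore $\mathscr P$ is a finite disjoint union of closed invariant sets, each contained in one such neighbourhood. Choose disjoint invariant neighbourhoods of these sets, and multiply each map by the weights of the others.
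\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:free}]
Shrink $\mathscr U$ so that its loops avoid $\Omega_4$. There is $\epsilon>0$ with the following property for all small perturbations: if a solution of energy less than $2\epsilon$ has a free limit, then all its loops $w(s,\cdot)$ lie in $\mathscr U$. Otherwise, let the energy and the perturbation tend to zero. By Floer compactness, suitable translates converge to a twisted orbit of $\sH$ on the boundary of $\mathscr U$, and there is no such orbit. The same holds for continuation between small perturbations of $\sH$.

Divide the range of $\A$ on $\mathscr P$ into finitely many intervals of length less than $\epsilon$, whose endpoints include $-a$ and avoid $\A(\mathscr P)$. For small perturbations this gives finite filtrations of $C/F_a$ and $\ker\pr$. Each graded piece $G$ is spanned by the free generators in one interval. Solutions between generators of $G$ have all their loops in $\mathscr U$, and they break only at generators of $G$. By Lemma \ref{lem:acyclic}, it is enough to show that $\delta_1$ is acyclic on $H^*(G\otimes\F_p,\delta_0)$.

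On the moduli spaces of level one we have the function $\vartheta$ with values in $S^1$. Choose a value $\vartheta_0$ that is regular on the one-dimensional spaces and is not attained on the rigid ones. Cut the moduli spaces there, and regard $\vartheta$ as taking values in $[\vartheta_0,\vartheta_0+1]$. At level zero put $\vartheta=0$.

Choose a lift $\tilde g(y)\in\R$ of $g(y)$ for each generator. For a solution $w$, lift the path $s\mapsto g(w(s,\cdot))$ so that it ends at $\tilde g(y_+)$. It then begins at
\[
\tilde g(y_-)+k\vartheta+\nu(w)
\]
for an integer $\nu(w)$. This integer is locally constant and additive under breaking. Its values on the two copies of a solution lying on the cut differ by $k$.

Let $\delta_0'$ and $\delta_1'$ count the same solutions as $\delta_0$ and $\delta_1$, with weight $\nu$. Counting the boundary points of the one-dimensional spaces of levels zero and one with weight $\nu$ gives
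\[
\delta_0\delta_0'+\delta_0'\delta_0=0,\qquad
\delta_0\delta_1'+\delta_1'\delta_0+\delta_0'\delta_1+\delta_1\delta_0'=k\phi,
\]
where $\phi$ counts the solutions with $\vartheta=\vartheta_0$. Up to a sign in each degree, $\phi$ is a continuation map between two small perturbations of $\sH$, followed by a rotation. Such a map is a quasi-isomorphism of $G$, since the reverse continuation and the usual homotopies also change the action by $o(1)$ and stay in $\mathscr U$.

As $k$ is prime to $p$, the operator $\delta_0'\delta_1+\delta_1\delta_0'$ is invertible on $H^*(G\otimes\F_p,\delta_0)$. It is thus a null-homotopic automorphism of this space, viewed as a complex with differential $\delta_1$. So that complex is acyclic.
\end{proof}

By Lemma \ref{lem:fold}, Lemma \ref{lem:proj} and Proposition \ref{prop:free}, every arrow in
\begin{equation}\label{eqn:zigzag}
\T CF^*(\tau)\longrightarrow\T C\longleftarrow\T F_a\xrightarrow{\ \pr\ }\T CF^*(K)^{[p]}\longrightarrow\T CF^*(\tau/p)^{[p]}
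\end{equation}
becomes a homotopy equivalence over $\Zp$. The last arrow is the rescaled canonical equivalence. Let $\Psi$ be the resulting homotopy class. If $a<a'$ are two allowed values, then $F_a\subset F_{a'}$ and the projections agree. So $\Psi$ does not depend on $a$ once the perturbation is small.

\begin{lem}\label{lem:natural}
Let $\tau_+\leq\tau_-$ be slopes and $\eta<\hbar(\tau_+,\tau_-)/8$. Let $\sH_\pm$ be $\eta$-thin of slope $\tau_\pm$. For all sufficiently small perturbations of $\sH_+$ and $\sH_-$, the corresponding maps satisfy $\Psi_-\circ\kappa\simeq\kappa^{[p]}\circ\Psi_+$, where $\kappa$ denotes the continuation morphisms.
\end{lem}

\begin{proof}
Use the homotopy $\lambda(s)\sH_-+(1-\lambda(s))\sH_+$, with a small regular perturbation that is pulled back from a generic continuation datum on $\Omega_4$. Since $R^\sharp\geq0$, we have $\sH_--\sH_+\geq-2\eta$. So \eqref{eqn:energy} gives
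\[
E(w)\leq\A(y_-)-\A(y_+)+2\eta+o(1).
\]
Choose $a_+\in(\eta,2\eta)$ and $a_-\in(5\eta,6\eta)$. Then the continuation morphism sends $F_{a_+}$ into $F_{a_-}$. A solution with input in $F_{a_+}$ and fixed output has energy at most $5\eta+o(1)<\hbar(\tau_+,\tau_-)$, so it lies in $\Delta\cap\Omega_3$ by Lemma \ref{lem:confine}. Lemma \ref{lem:pull} now gives $\pr\circ\kappa=\kappa^{[p]}\circ\pr$ on $F_{a_+}$. The two outer arrows of \eqref{eqn:zigzag} commute with continuation up to homotopy.
\end{proof}

Apply the lemma with $\tau_+=\tau_-$, first with $\sH_+=\sH_-$ and then with two different thin Hamiltonians. It shows that $\Psi$ is independent of the sufficiently small perturbation and of $\sH$. We denote this class by $\Psi_\tau$.

\begin{lem}\label{lem:small}
For sufficiently small $\tau$, the map $\Psi_\tau$ is the identity of $C^*(M)\otimes\Zp\uu$.
\end{lem}

\begin{proof}
Let $c$ be the constant of Lemma \ref{lem:confine}. By rescaling as in Lemma \ref{lem:thin}, choose a function $h$ on $\widehat M$ that equals $R$ on $\{R\geq\frac12\}$, is Morse--Smale for the metric of $J$, and has $|h-R|$ and all critical values smaller than $c/(16p)$ in absolute value. For small $\tau$, the twisted orbits of $\sH=\tau h^\sharp$ are constant, so they are the critical points of $h$ on $\Delta$. Hence $\sH$ is $\eta$-thin with $\eta=c\tau/16<\hbar(\tau)/8$, and it has no free orbits.

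Join the split datum of $(\tau h,J)$ to $(\sH,\sJ)$ by a $\sigma$-invariant homotopy that is independent of $t$ and $z$, linear in the Hamiltonian, and constant along $\Delta$. For small $\tau$, all solutions for this homotopy and for its two ends are independent of $t$, as in \cite[Theorem 7.3]{SZ}. To see this, note that their energy is $O(\tau)$, so by compactness $|dw|$ tends to zero uniformly with $\tau$. In the trivialization of $TW$, the field $\xi=\partial_tw$ satisfies an equation $\partial_s\xi+\sJ_s\partial_t\xi=B\xi$ with $\sup|B|\to0$. Stokes' theorem gives $\|\partial_t\xi\|_{L^2}\leq\mathrm{const}\cdot\|B\xi\|_{L^2}$. Each $w(s,\cdot)$ is a short closed loop, so the mean of $\xi(s,\cdot)$ is negligible compared with its norm. The Poincar\'e inequality then forces $\xi=0$.

A twisted solution that is independent of $t$ lies in $\Delta$, where it is a gradient line of $\tau h$. On the nonconstant Fourier modes, its linearized operator is a small perturbation of an invertible complex linear operator. On the constant mode it is the linearized gradient flow. So these data are regular, and we may use the zero perturbation in \eqref{eqn:zigzag}. All terms of \eqref{eqn:zigzag} are then the Morse complex of $h$, with no operations of positive level, and all arrows are the identity.
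\end{proof}

We can now prove the results of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:slope}]
The maps $\Psi_\tau$ are homotopy equivalences by construction. They commute with continuation by Lemmata \ref{lem:thin} and \ref{lem:natural}. Since $\iota$ is continuation from a small slope, Lemma \ref{lem:small} gives $\Psi_\tau\circ\iota\simeq\iota^{[p]}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:factorial}]
Let $Q(\tau)$ be the cone of $\iota\colon C^*(M)\to CF^*(\tau)$. It suffices to annihilate $H^*(\T Q(\tau))$. For $\tau<T_0$ the map $\iota$ is a quasi-isomorphism, so $Q(\tau)$ is acyclic, and we may assume $T_0<\infty$.

Compute $CF^*(\tau)$ from a small perturbation of $\tau h$, for one fixed function $h$ equal to $R$ on $\{R\geq\frac12\}$. The orbits lie in a fixed compact set, and $A_y-A_0$ has norm $O(\tau+1)$. So the degrees of $Q(\tau)$ lie in an interval of length $d(\tau)=O(\tau+1)$. Choose $N$ such that $d(\tau)/2+1\leq N\lfloor\tau/T_0\rfloor$ for all $\tau>T_0$.

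Fix $p$, and let $p^{e(\tau)}$ be the exponent of $H^*(\T Q(\tau))\otimes\Zp$, allowing $e(\tau)=\infty$ for now. Theorem \ref{thm:slope} gives
\[
\T Q(\tau)\otimes\Zp\simeq\T Q(\tau/p)^{[p]}\otimes\Zp.
\]
If $\tau/p<T_0$, then $e(\tau)=0$ by Lemma \ref{lem:acyclic}. Otherwise Lemma \ref{lem:ann} gives
\[
e(\tau)\leq e(\tau/p)+N\lfloor\tau/(pT_0)\rfloor.
\]
With $m=\lfloor\tau/T_0\rfloor$, iteration yields $e(\tau)\leq N\sum_{i\geq1}\lfloor m/p^i\rfloor$. By Legendre's formula this is the $p$-adic valuation of $(m!)^N$. As $p$ was arbitrary, $(m!)^N$ annihilates $H^*(\T Q(\tau))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose slopes $\tau_1<\tau_2<\cdots$ tending to infinity, and let $SC=SC^*(M)$ be the telescope \cite[Section 7]{Z} of
\[
C^*(M)\to CF^*(\tau_1)\to CF^*(\tau_2)\to\cdots.
\]
No completion is involved in $\T SC$, so its cohomology is the direct limit $\hpl(M)$. Let $SC_p$ be the telescope for the slopes $\tau_i/p$. The maps $\Psi_{\tau_i}$, together with a choice of the homotopies in Theorem \ref{thm:slope}, define a quasi-isomorphism of complexes of free $\Zp$-modules
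\[
\T SC\otimes\Zp\longrightarrow\T SC_p^{[p]}\otimes\Zp.
\]
In the same way, the continuation maps $CF^*(\tau_i/p)\to CF^*(\tau_i)$ define a morphism $SC_p\to SC$, which is a quasi-isomorphism by cofinality. Both maps are the identity on the first term $C^*(M)$. By Lemma \ref{lem:inv}, for $A=\Z/p^e$ or $\Z/p^\infty$ we obtain a quasi-isomorphism
\begin{equation}\label{eqn:torsion}
\T SC\otimes A\longrightarrow\T SC^{[p]}\otimes A
\end{equation}
that is the identity on $C^*(M)\otimes A\uu$. This proves the first assertion.

The coefficient sequence $0\to\Z\to\Q\to\bigoplus_p\Z/p^\infty\to0$ exhibits $\T SC$ as the homotopy fibre of
\[
\T SC\otimes\Q\longrightarrow\bigoplus_p\T SC\otimes\Z/p^\infty.
\]
By Theorem \ref{thm:factorial}, or by Zhao's theorem, the inclusion of $C^*(M;\Q)\uu$ in the source is a quasi-isomorphism. Composing with this inclusion and with the maps \eqref{eqn:torsion} gives the map in the statement.
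\end{proof}

\section{Computations for the disc and the annulus}\label{sec:comp}

The complexes in this section are those computed in \cite[Section 8]{Z}.

\subsection{The disc}
Here $T_0=\pi$. For $m=\lfloor\tau/\pi\rfloor$, the complex $CF^*(\tau)$ has generators $x_0,x_{-1},\dots,x_{-2m}$, and the nonzero values of the differential are
\[
\delta^{S^1}x_{-2j+1}=x_{-2j+2}+ju\,x_{-2j},\qquad1\leq j\leq m.
\]
So $\hp(\tau)$ is free of rank one on $[x_{-2m}]$, and $\iota_*(1)=\pm m!\,u^m[x_{-2m}]$. The cokernel of $\iota_*$ has exponent exactly $m!$, which shows that Theorem \ref{thm:factorial} is sharp with $N=1$.

In the rescaled complex of slope $\tau/p$, with $l=\lfloor m/p\rfloor$, the image of $1$ is $\pm p^l\,l!\,u^l[x_{-2l}]$. Theorem \ref{thm:slope} thus amounts to the fact that $m!$ and $p^l\,l!$ have the same $p$-adic valuation. Since $SC^*(D^2)$ is acyclic, Theorem \ref{thm:main} gives $\hpl(D^2)=\Q\uu$. The same argument gives $\hpl(M)\cong H^*(M;\Q)\uu$ whenever $TM$ is trivial and $SH^*(M;\Z)=0$.

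\subsection{The annulus}
Here $SC^*$ is quasi-isomorphic to the complex with generators $\check\gamma_k$ of degree $0$ and $\hat\gamma_k$ of degree $1$, for $k\in\Z$, whose only nonzero operation is $\delta_1\hat\gamma_k=k\check\gamma_k$. The summand $k=0$ is $C^*(M)$, and it contributes $H^*(S^1;\Z)\uu$ to the homotopy fibre in Theorem \ref{thm:main}. For $k\neq0$, multiplication by $pk$ on $\Z/p^\infty$ is onto with kernel $\Zp/pk$. The torsion of $\hpl$ in each even degree is therefore
\[
\bigoplus_p\bigoplus_{k\neq0}\Zp/pk\ \cong\ \bigoplus_{k\neq0}\Z/k,
\]
in agreement with the direct computation.

\end{document}
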